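# Rankin–Selberg L-factors over arbitrary coefficient rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurinczuk and Matringe computed the fractional ideal spanned by the Rankin–Selberg integrals of two generic representations over $\overline{\mathbb F}_\ell$, and expressed it as a greatest common divisor of $\ell$-adic L-factors. We solve both problems for families of generic representations over any Noetherian $W(\overline{\mathbb F}_\ell)[\sqrt q]$-algebra, in all ranks and for all $\ell\neq p$. We give explicit generators in terms of $\gamma$-factors. We also prove that, over the integral Bernstein centre, the ideal is cut out exactly by the $\ell$-adic L-factors.

## 1. Introduction

Let $F$ be a $p$-adic field with uniformiser $\varpi$ and residue field of order $q$. Put $G_n=\mathrm{GL}_n(F)$ and let $\ell\ne p$. Let $k=\overline{\mathbb F}_\ell$ and $\mathcal O=W(k)[\sqrt q]$, with maximal ideal $\mathfrak l$. Let $C$ be an algebraic closure of $\mathcal O[1/\ell]$. Fix a nontrivial character $\psi:F\to\mathcal O^\times$.

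Let $R$ be a Noetherian $\mathcal O$-algebra. A smooth $R[G_n]$-module $V$ is *co-Whittaker* if it is admissible, its module $V^{(n)}$ of Whittaker coinvariants is free of rank one, and every nonzero quotient has nonzero Whittaker coinvariants. These are the families of generic representations. Irreducible generic representations over $k$ or $C$ are examples.

Let $V,V'$ be co-Whittaker modules for $G_n,G_m$, with $n\ge m\geq 1$. Their Rankin–Selberg integrals, written as series in $X=q^{-s}$, span an $R[X^{\pm1}]$-module
$$I(V,V')\subset R((X)).$$
Over a field this module is generated by the L-factor. Over a ring it need not be principal, and the module itself takes the place of the L-factor.

### Previous results

In characteristic zero the L-factor was computed in [JPSS]. For generic $\pi,\pi'$ over $k$, Kurinczuk and Matringe [KM1] computed it and proved
$$L(X,\pi,\pi')=L(X,\pi_b,\pi'_b)=\gcd\nolimits_{\tau,\tau'} r_\ell\big(L(X,\tau,\tau')\big).\tag{1}$$
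Here $\pi_b$ is the banal part, and $\tau,\tau'$ run over the integral generic $\ell$-adic representations whose reductions contain $\pi,\pi'$. They gave a Galois interpretation in [KM2]. Droschl [Dr] extended the computation to modular standard modules, still over a field.

Over rings, Moss [Mo] and Matringe–Moss [MM] proved rationality and the functional equation. Disegni [Di] interpolated L-factors and zeta integrals in reduced families of characteristic zero. Integral test vectors have been studied for cuspidal pairs [KM3] and for $\mathrm{GL}_2\times\mathrm{GL}_2$ [Gr]. To my knowledge, $I(V,V')$ has not been determined in general, even for $R=\mathcal O$ or $\mathcal O/\mathfrak l^2$.

### New results

Let $Z_n=\prod_e eZ_n$ be the Bernstein centre of $G_n$ over $\mathcal O$, decomposed into blocks. Its *points* (always $C$-valued) are the semisimple $n$-dimensional representations $\varphi$ of $W_F$. Let $\tau_\varphi$ be the irreducible generic representation whose cuspidal support corresponds to $\varphi$. Call $\varphi$ *regular* if its irreducible constituents are distinct and none is the twist of another by $\nu=|\cdot|$. We write $\gamma(X,\varphi)$ for the $\gamma$-factor with respect to $\psi$.

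We may assume that $V,V'$ lie in single blocks $e,e'$. Put
$$Z=eZ_n\otimes_{\mathcal O}e'Z_m,\qquad A=Z[X^{\pm1}].$$
The actions of the centres on $V$ and $V'$ define a homomorphism $Z\to R$.

**Theorem A (explicit formula).** *For $0\le r\le m$ and $b\in Z_r$ there is a unique $H_{r,b}\in Z((X))$ whose value at each point $(\varphi,\varphi')$ with $\varphi'$ regular is*
$$H_{r,b}(\varphi,\varphi')=\sum_{\substack{\sigma\subset\varphi'\\ \dim\sigma=r}}\frac{b(\sigma)}{\gamma(X,\varphi\otimes\sigma)\;\gamma\big(1,(\varphi'/\sigma)\otimes\sigma^\vee\big)}.\tag{2}$$
*For every $R$, $V$ and $V'$, the images of the $H_{r,b}$ generate $I(V,V')$ over $R[X^{\pm1}]$.*

**Theorem B (gcd formula over every ring).** *Let $\mathcal L$ be the set of $h\in Z((X))$ such that*
$$h(\varphi,\varphi')\in L(X,\tau_\varphi,\tau_{\varphi'})\,C[X^{\pm1}]$$
*whenever $\tau_\varphi$ and $\tau_{\varphi'}$ are integral. For every $R$, $V$ and $V'$, the image of $\mathcal L$ generates $I(V,V')$ over $R[X^{\pm1}]$. For the universal pair over $Z$, the two modules are equal.*

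Formula (1) first reduces the $\ell$-adic ideals and then intersects them. Theorem B says that intersecting first gives the right answer over every ring.

Two cases can be read off from (2).

* If $m=1$, then $I(V,V')=R[X^{\pm1}]+\gamma(X,V\times V')^{-1}R[X^{\pm1}]$ for all $n$ and $R$.
* Let $V,V'$ be lattices, over a finite extension $R$ of $\mathcal O$, in a cuspidal $\tau$ and in $\tau^\vee$. Let $f$ be the number of unramified characters fixing $\tau$. By (3) below,
$$I(V,V')=R[X^{\pm1}]+\frac{q^f-1}{1-X^f}\,R[X^{\pm1}].$$
Suppose $\ell\mid q^f-1$. Over an Artinian quotient of $R$ in which $q^f-1\neq0$, this module is not principal, although it is trivial over $k$. So the form of (1) has to change over rings.

Section 8 recovers the L-factors of [KM1] from Theorem A. That section reproves a known result, to show that Theorem A contains it. We do not treat the non-generic standard modules of [Dr]. We take $F$ of characteristic zero only because some results quoted in Section 2 are written in that setting.

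The filtration in Section 3 comes from [JPSS] and [CPS]. Section 6 adapts the method of "wheel conditions" for shuffle algebras, as in [FHHSY].

## 2. Quoted facts

Let $N_n\subset P_n\subset G_n$ be the upper unipotent and mirabolic subgroups, and let $\eta=(0,\dots,0,1)$. Put $G_n^j=\{g:\mathrm{val}\det g=j\}$ and $\Gamma_n=\text{c-Ind}_{N_n}^{G_n}\psi$. Using $\psi^{-1}$ gives an isomorphic module. Groups act on functions by right translation. Haar measures give open pro-$p$ subgroups volume in $\mathcal O^\times$. We write $\mathcal W(V)$ for the Whittaker space, taken with respect to $\psi$ for the first member of a pair and $\psi^{-1}$ for the second.

**(F1)** ([He]; see [HM, §2].) The ring $eZ_n$ is finitely generated, reduced and flat over $\mathcal O$, and $eZ_n\otimes C$ is a finite product of ordinary Bernstein components. Blocks are stable under unramified twists. The module $e\Gamma_n$ is co-Whittaker over $eZ_n$, and its Noetherian base changes are co-Whittaker. If $V$ is co-Whittaker over $R$ in the block $e$, then $eZ_n$ acts through a map $eZ_n\to R$. There is a surjection $e\Gamma_n\otimes_{eZ_n}R\to V$ that is bijective on Whittaker coinvariants.

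Thus $\mathcal W(V)$ is spanned by the image of $\mathcal W(e\Gamma_n)$. **It suffices to prove both theorems for $\mathbf V=e\Gamma_n$ and $\mathbf V'=e'\Gamma_m$.** Let $I\subset Z((X))$ be their module of integrals. Identities in $Z$ can be checked on a Zariski dense set of points, such as the regular ones.

**(F2)** The coefficients of the characteristic polynomials of the $\varphi(w)$, for $w\in W_F$, lie in $eZ_n$ and generate it over $\mathcal O$.

Indeed, [HM] identifies $eZ_n$ with the ring of invariant functions on a component of the space of parameters. By [FS, Theorem VIII.3.6], that ring is generated by invariants of finite tuples of the matrices $\varphi(w)$. By [Do], those are generated by coefficients of characteristic polynomials of words.

So direct sum, duality and unramified twisting are defined integrally. Put
$$B_r=\prod e_1Z_r\otimes e_2Z_{n-r},$$
the finite product over the pairs of blocks with sum $e$. Here $e_1$ determines $e_2$. The points of $B_r$ are pairs $(\sigma,\varphi_2)$, and $B_r$ is an $eZ_n$-algebra through $\varphi=\sigma\oplus\varphi_2$. Division of monic polynomials gives the following.

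> **Cancellation.** $B_r$ is generated by $eZ_n$ and $Z_r$.

**(F3)** ([BH].) The normalised Jacquet module of $\Gamma_n$ for $G_r\times G_{n-r}$ is isomorphic to $\Gamma_r\otimes\Gamma_{n-r}$.

The proof works over $\mathcal O$: for the opposite parabolic only the open Bruhat cell contributes, since $\psi(x)-1$ is zero or a unit. Hence the Bernstein–Zelevinsky derivative is
$$\mathbf V^{(n-r)}\cong\bigoplus e_1\Gamma_r\otimes e_2Z_{n-r},$$
a co-Whittaker $B_r[G_r]$-module. The ring $eZ_n$ acts through $B_r$, as one checks after tensoring with $C$.

**(F4)** ([MM, Theorem 1.1], [HM, Lemma 3.1].) For co-Whittaker $V$, restriction to $P_n$ is injective on $\mathcal W(V)$. Its image contains every smooth Whittaker function on $P_n$ with compact support modulo $N_n$.

**(F5)** ([JPSS], with the local Langlands correspondence.) Let $w_n$ be the antidiagonal permutation matrix, and put $\widetilde W(g)=W(w_n\,{}^tg^{-1})$. For $\tau_\varphi$ on $G_n$ and $\tau_{\varphi'}$ on $G_r$, with $r\le n$, the *dual integral* equals $\omega_{\tau_{\varphi'}}(-1)^{n-1}\gamma(X,\varphi\otimes\varphi')$ times the Rankin–Selberg integral.

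To form the dual integral, replace $X$ by $q^{-1}X^{-1}$ and $W'$ by $\widetilde W'$. If $r=n$, also replace $(W,\Phi)$ by $(\widetilde W,\widehat\Phi)$. If $r<n$, replace $W(\mathrm{diag}(g,1))$ by
$$\int (w\widetilde W)\begin{pmatrix}g&&\\x&1_{n-r-1}&\\&&1\end{pmatrix}dx,\qquad w=\mathrm{diag}(1_r,w_{n-r}).$$

L-factors of generic representations are multiplicative in segments. For cuspidal $\rho,\rho'$, the Steinberg representation with support $\{\rho,\nu\rho\}$ has L-factor $L(X,\nu\rho,\rho')$ against $\rho'$.

**Coordinates.** In each inertial class of irreducible representations of $W_F$ choose an integral base point. Let $f$ be the number of unramified characters fixing it. Give its twist by $x^{\mathrm{val}}$ the coordinate $x^f$, so that twisting by $\nu$ multiplies coordinates by $q^{-f}$. If $\rho,\rho'$ lie in one class and have coordinates $\xi,\xi'$, put $u=X^f\xi/\xi'$. Then
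$$L(X,\rho\otimes\rho'^\vee)=\frac1{1-u},\qquad \gamma(X,\rho\otimes\rho'^\vee)\doteq\frac{1-u}{1-q^fu}.\tag{3}$$
For different classes, $L=1$ and $\gamma\doteq1$. Here $\doteq$ means equality up to a monomial in $X$ and the coordinates, whose coefficient is an $\ell$-adic unit [KM1, Lemma 3.12].

Replacing $\psi$ by $\psi^{-1}$ multiplies $\gamma$ by values of central characters at $-1$. These are units of the centres and do not affect the modules below.

## 3. A filtration and constant terms

In Sections 3–5 we allow either order of $n$ and $m$.

A function $\Phi\in C_c^\infty(F^r,\mathcal O)$ acts on functions on $G_r$ by $(\Phi W)(g)=\Phi(\eta g)W(g)$. For $0\le r<n$, let $\mathcal K_r(\mathbf V)$ consist of the functions
$$g\mapsto W(\mathrm{diag}(g,1_{n-r}))\,|\det g|^{-(n-r)/2},\qquad W\in\mathcal W(\mathbf V).$$
Let $\mathcal K_n(\mathbf V)$ be the span of the $\Phi W$. The map
$$\mathrm{res}\,W(h)=W(\mathrm{diag}(h,1))\,|\det h|^{-1/2}$$
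sends $\mathcal K_r$ onto $\mathcal K_{r-1}$.

If $u(x)\in N_n$ has $x\in F^r$ in column $r+1$, then
$$W(\mathrm{diag}(g,1)u(x))=\psi(\eta gx)\,W(\mathrm{diag}(g,1)).\tag{4}$$
Integrating in $x$ shows that $\mathcal K_r$ is stable under every $\Phi$. By smoothness, $\eta g$ is bounded on the support of any $W\in\mathcal K_r$. The same argument for the other simple roots shows that this support meets $G_r^j$ in a set that is compact modulo $N_r$, and empty for $j\ll0$. So for any smooth $\psi^{-1}$-Whittaker function $W'$ on $G_r$ we can define
$$\langle W,W'\rangle=\sum_jX^j\int_{N_r\backslash G_r^j}W(g)\otimes W'(g)\,dg.$$

For $r\le\min(n,m)$, let $I_r$ be the $A$-span of $\langle\mathcal K_r(\mathbf V),\mathcal K_r(\mathbf V')\rangle$. This definition is symmetric in the two representations. We have $I_0=A$ and $I_{\min(n,m)}=I$.

For $r\geq1$, let $\mathcal K_r^0\subset\mathcal K_r$ consist of the functions that vanish when $\eta g$ is near $0$.

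**Lemma 1.** *We have $I_{r-1}\subset I_r$. If $W\in\mathcal K_r(\mathbf V)$, $W'\in\mathcal K_r(\mathbf V')$, and one of them lies in $\mathcal K_r^0$, then $\langle W,W'\rangle\in I_{r-1}$.*

*Proof.* Let $K$ be an open pro-$p$ subgroup fixing $W$ and $W'$. Integration over $N_r\backslash P_rK$ gives
$$\langle 1_{\eta K}W,W'\rangle=(\text{unit})\cdot\langle\mathrm{res}\,W,\mathrm{res}\,W'\rangle.\tag{5}$$
This proves the inclusion. For the second claim, on the support of $WW'$ the vector $\eta g$ lies in finitely many orbits $\eta g_iK$. Apply (5) to $g_iW$, $g_iW'$ and $g_iKg_i^{-1}$. ∎

There is a natural surjection of $eZ_n[G_r]$-modules
$$\mathbf V^{(n-r)}\to\mathcal K_r/\mathcal K_r^0.\tag{6}$$
For $r<n$ this follows from (4). For $r=n$ it sends $v$ to $\Phi W_v$, where $\Phi(0)=1$.

For $x\in\mathbf V^{(n-r)}$, let $W_x:G_r\to B_r$ be its Whittaker function, as in (F3).

**Lemma 2.** *There is an $eZ_n$-linear map $t_r:B_r\to eZ_n$ with the following properties. For all $x$ and $\Phi$, the function $\Phi\cdot(t_r\circ W_x)$ lies in $\mathcal K_r$. If $\Phi(0)=1$, it represents the image of $x$ under (6).*

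*Proof.* Put $\zeta=\varpi1_r$, and let $\mathrm{Fr}\in W_F$ correspond to $\varpi$. The element $\zeta$ acts on $\mathbf V^{(n-r)}$ by $\det\sigma(\mathrm{Fr})$. This is a root of the characteristic polynomial $\Pi\in eZ_n[T]$ of $\wedge^r\varphi(\mathrm{Fr})$, which has unit constant term.

Let $W\in\mathcal K_r$ represent the image of $x$. Then $\Pi(\zeta)W\in\mathcal K_r^0$. Solving a linear recurrence along each coset $g\zeta^{\mathbb Z}$ gives a unique function $c_x$ such that $\Pi(\zeta)c_x=0$ and $c_x(g)=W(g)$ for small $\eta g$.

By uniqueness, $c_x$ is a smooth Whittaker function and $x\mapsto c_x$ is $eZ_n[G_r]$-linear. So $x\mapsto c_x(1)$ factors through the Whittaker coinvariants $B_r$. This defines $t_r$, and $c_x=t_r\circ W_x$.

Given $N$, choose a polynomial $Q$ divisible by $T^N$ with $Q\equiv1\pmod\Pi$. For $N$ large,
$$\Phi c_x=\Phi\cdot Q(\zeta)c_x=\Phi\cdot Q(\zeta)W\in\mathcal K_r.\qquad∎$$

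We write $B'_r$ and $t'_r$ for the corresponding objects attached to $\mathbf V'$.

## 4. The inverse γ-factor generates each step

**Proposition 3.** *Let $1\le r\le n$.*

1. *For each block $e''$ of $G_r$, some Rankin–Selberg integral $\beta$ of the pair $(\mathbf V,e''\Gamma_r)$ has the value $1/\gamma(X,\varphi\otimes\varphi'')$ at every point.*
2. *Let $\mathcal J$ be the set of $W\in\mathcal K_r(\mathbf V)$ such that, for all $e''$ and all $W''\in\mathcal W(e''\Gamma_r)$,*
$$\langle W,W''\rangle\in\beta\cdot(eZ_n\otimes e''Z_r)[X^{\pm1}].$$
*Then $\mathcal K_r=\mathcal J+\mathcal K_r^0$.*

*Proof.* Take $w$ as in (F5), with $w=1$ if $r=n$. Let $J\subset\mathbf V$ consist of the $v$ such that $w\widetilde W_v|_{P_n}$ has compact support modulo $N_n$. By (F4), some $W_v$ with $v\in J$ takes the value $1$. Since $\mathbf V$ is co-Whittaker, $J$ generates $\mathbf V$.

*Case $r=n$.* Let $v\in J$. Choose an open pro-$p$ subgroup $K$ fixing $\widetilde W_v$, and choose $\Phi$ with $\widehat\Phi=1_{\eta K}$. Then $\widehat\Phi\widetilde W_v$ has compact support modulo $N_n$, so all its dual integrals are Laurent polynomials.

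Taking $\widetilde W''(1)=1$ and the support small, we can make the dual integral a unit. After rescaling, (F5) gives (1). For general $v\in J$, (F5) then gives $\Phi W_v\in\mathcal J$. Now $\Phi(0)$ is a unit, $\mathcal J$ is an $eZ_n[G_n]$-module, and $J$ generates $\mathbf V$. So (6) gives (2).

*Case $r<n$.* The matrices in (F5), with $g$ taken modulo $N_r$, form a closed subspace of $N_n\backslash P_n$. So the dual integrals of $W_v$, for $v\in J$, are Laurent polynomials. A function of small support again gives a unit. This proves (1), and shows that $J$ maps into $\mathcal J$.

It remains to show that the image $Y$ of $J$ in $\mathbf V^{(n-r)}$ is everything.

The module $J$ is stable under $Q=w\,{}^tP_n\,w$, the stabiliser of the column vector $\mathbf e_{r+1}$. This group contains $G_r\times Q'$, where $Q'\subset G_{n-r}$ is the stabiliser of the first basis vector. Thus $Y$ is an $eZ_n[G_r]$-submodule. It is therefore stable under $Z_r$, and under $B_r$ by cancellation.

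Suppose $Y$ is proper. By (F3), its Whittaker coinvariants form a proper ideal of $B_r$. This ideal is killed by some homomorphism from $B_r$ to $k$ or $C$. Specialise $\Gamma_r\otimes\Gamma_{n-r}$ there and pass to an irreducible generic quotient $\pi_1\otimes\pi_2$. We obtain a nonzero map
$$\theta:\mathbf V\to\pi_1\otimes\pi_2.$$
It is equivariant, up to a character, for the standard parabolic $P$ of type $(r,n-r)$.

For $v\in J$, the Whittaker function of $\theta(v)$ vanishes at $1$. As $J$ is $Q$-stable, it vanishes on $G_r\times Q'$. The group $Q'$ is the image of $P_{n-r}$ under $g\mapsto w_{n-r}\,{}^tg^{-1}w_{n-r}$. So (F4), applied in the second variable, gives $\theta(v)=0$.

It follows that $\theta(gv)=0$ for $v\in J$ and $g\in PQ$. The set
$$PQ=\{g: g\mathbf e_{r+1}\notin\langle\mathbf e_1,\dots,\mathbf e_r\rangle\}$$
is dense in $G_n$. By smoothness, $\theta$ vanishes on all translates of $J$. Hence $\theta=0$, a contradiction. ∎

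**Proposition 4.** *Let $1\le r\le\min(n,m)$. Let $\beta\in(eZ_n\otimes B'_r)((X))$ be the series with values $1/\gamma(X,\varphi\otimes\sigma)$. Then*
$$I_r=I_{r-1}+\sum_{b\in B'_r}A\cdot t'_r(b\beta),\tag{7}$$
*where $t'_r$ is applied coefficientwise and $eZ_n$-linearly. If $m=r$, then $I_r=I_{r-1}+A\beta$.*

*Proof.* Let $x=y\otimes b\in e_1\Gamma_r\otimes e_2Z_{m-r}$ and $W\in\mathcal K_r(\mathbf V)$. Choose $\Phi$ with $\Phi W=W$ and $\Phi(0)=1$. By Lemma 2,
$$t'_r\big(b\langle W,W_y\rangle\big)=\langle W,\Phi\cdot(t'_r\circ W_x)\rangle\in I_r.$$
By Lemmas 1 and 2 and Proposition 3(2), these elements span $I_r/I_{r-1}$ even if $W$ is restricted to $\mathcal J$. This gives the inclusion $\subset$ in (7). Proposition 3(1) gives the reverse inclusion. The last assertion follows directly from Proposition 3 and Lemma 1. ∎

## 5. Proof of Theorem A

We compute $t_r$ by using the symmetry of $I_r$.

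**Proposition 5.** *There is a unit $u\in B_r^\times$ such that, for all $b\in B_r$ and all regular $\varphi$,*
$$t_r(b)(\varphi)=\sum_{\sigma\subset\varphi,\ \dim\sigma=r}\frac{(ub)(\sigma,\varphi/\sigma)}{\gamma(1,(\varphi/\sigma)\otimes\sigma^\vee)}.$$

Suppose this is known, for all groups and blocks, for the indices up to $r$. For $b\in Z_r$ put $H_{r,b}=t'_r(u^{-1}b\beta)$, with $u$ the unit for $\mathbf V'$. Put $H_{0,b}=b\in\mathcal O$. These series satisfy (2), which determines them by density. By (7) and cancellation,
$$I_r\text{ is generated by the }H_{r',b}\text{ with }r'\le r\text{ and }b\in Z_{r'}.\tag{8}$$
So Proposition 5 implies Theorem A.

*Proof.* We use induction on $r$, so (8) is available for $r-1$.

Over the regular points, $\operatorname{Spec}(B_r\otimes C)\to\operatorname{Spec}(eZ_n\otimes C)$ is finite étale. Indeed, the components are quotients of tori by permutation groups, which act freely there. So at a regular $\varphi$ there are scalars $a(\sigma,\varphi/\sigma)$ such that, for all $b$,
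$$t_r(b)(\varphi)=\sum_\sigma a(\sigma,\varphi/\sigma)\,b(\sigma,\varphi/\sigma).$$
Put $v(\sigma,\varphi_2)=a(\sigma,\varphi_2)\,\gamma(1,\varphi_2\otimes\sigma^\vee)$. We must show that $v$ is given by a unit of $B_r$.

Fix a factor $B=e_1Z_r\otimes e_2Z_{n-r}$. Apply Proposition 4 in both orders to the pair $(\mathbf V,e_1^\vee\Gamma_r)$, where $e_1^\vee$ is the dual block. With $A$ and $I_{r-1}$ taken for this pair, we get
$$I_{r-1}+A\beta=I_{r-1}+\sum_{b\in B_r}A\cdot t_r(b\beta_0).\tag{9}$$
Here $\beta$ has values $1/\gamma(X,\varphi\otimes\varphi'')$, and $\beta_0$ has values $1/\gamma(X,\sigma\otimes\varphi'')$.

Let $(\sigma,\varphi_2)$ be a point of $B$ with $\varphi=\sigma\oplus\varphi_2$ regular. By (3), if $\alpha,\alpha'\subset\varphi$, then $\gamma(X,\alpha\otimes\alpha'^\vee)$ has no pole at $X=1$. It vanishes there exactly when $\alpha$ and $\alpha'$ have a common constituent.

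Apply to (9) the evaluation
$$h\mapsto\big[\gamma(X,\varphi\otimes\sigma^\vee)\,h(\varphi,\sigma^\vee)\big]_{X=1}.$$
It is linear over the homomorphism $A\to B$ given by $X=1$, $\varphi=\sigma\oplus\varphi_2$, $\varphi''=\sigma^\vee$. Its values on generators are as follows.

* It sends $\beta$ to $1$.
* It kills $I_{r-1}$. By (8) and (2), each term is a constant times $\gamma(X,\varphi\otimes\alpha^\vee)$ with $0\ne\alpha\subset\sigma$.
* It sends $t_r(b\beta_0)$ to $(bv)(\sigma,\varphi_2)$. The term indexed by $\sigma_1\subset\varphi$ contains the factor $\gamma(1,(\varphi/\sigma_1)\otimes\sigma^\vee)$, which vanishes unless $\sigma_1=\sigma$.

The two inclusions in (9) therefore give $u,u'\in B$ such that $v=u$ and $u'v=1$ at all these points. By density, $uu'=1$. ∎

## 6. Theorem B after inverting ℓ

From now on $n\ge m$. Specialisation shows that $I\subset\mathcal L$.

**Proposition 6.** *If $h\in\mathcal L$, then $\ell^Nh\in I$ for some $N$.*

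*Proof.* It suffices to show that $h$ lies in the $C$-span of $I$. Applying a linear projection $C\to\mathcal O[1/\ell]$ to the coefficients then gives the claim. So we may work on one component of $Z\otimes C$.

On this component write $\varphi=\bigoplus_i\rho_i$ and $\varphi'^\vee=\bigoplus_j\rho'_j$, with coordinates $\xi_i$ and $\xi'_j$. Its ring of functions is $C[\xi^{\pm1},\xi'^{\pm1}]^{\mathfrak S}$, where $\mathfrak S$ permutes the $i$'s, and the $j$'s, within inertial classes. Let $\mathcal E$ be the set of pairs $(i,j)$ with $\rho_i$ and $\rho'_j$ in the same class. Put
$$u_{ij}=X^f\xi_i/\xi'_j,\qquad\Delta=\prod_{\mathcal E}(1-u_{ij}),\qquad P=\Delta h,$$
where $f$ always refers to the class of the indices involved.

**Step 1: $P$ is a Laurent polynomial.** The series $P$ has countably many coefficients, and $\mathcal O^\times$ is uncountable. So there is a regular integral point at which no nonzero coefficient vanishes. At this point $L^{-1}=\Delta$, so only finitely many coefficients are nonzero.

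**Step 2: vanishing conditions.** We claim that
$$P=0\ \text{ on }\ \{u_{ij}=q^fu_{i'j}=1\}\ \text{ and on }\ \{u_{ij}=q^fu_{ij'}=1\}.\tag{10}$$
The first locus lies over the subtorus $\rho_{i'}=\nu\rho_i$. At a general integral point of this subtorus, $\tau_\varphi$ has exactly one segment of length two, and $\tau_{\varphi'}$ has none. By (F5), $L^{-1}$ divides $\Delta/(1-u_{ij})$. So the specialisation of $P$ is divisible by $1-u_{ij}$. Such points are dense in the subtorus, which proves the claim. The second locus is symmetric.

**Step 3: symbols.** A *matching* is a subset $\mu\subset\mathcal E$ in which no index occurs twice. Put
$$Y_\mu=\{u_{ij}=1\text{ for all }(i,j)\in\mu\},\qquad \sigma_\mu=\bigoplus_{j\text{ matched}}\rho_j'^\vee,\qquad \deg\mu=\dim\sigma_\mu.$$
Then $Y_\mu$ is a torus, with coordinates $X$, all the $\xi_i$, and the unmatched $\xi'_j$. Say that $(i,j)$ *meets* $\mu$ if $i$ or $j$ is matched. Define
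$$s_\mu(h)=\Big[h\prod_{(i,j)\text{ meets }\mu}\gamma(X,\rho_i\otimes\rho_j'^\vee)\Big]_{Y_\mu}.$$
By (3), $s_\mu(h)\doteq (P/D_\mu)|_{Y_\mu}$, where
$$D_\mu=\prod_{\substack{(i,j)\in\mathcal E\\ \text{meeting }\mu}}(1-q^fu_{ij})\prod_{\substack{(i,j)\in\mathcal E\\ \text{not meeting }\mu}}(1-u_{ij}).$$
On $Y_\mu$, the factors with $(i,j)\in\mu$ are nonzero constants. The other factors are irreducible and pairwise non-associate.

We claim that
$$s_\mu(H_{r,b})=\begin{cases}0&\text{if }\deg\mu>r,\\ b(\sigma_\mu)&\text{if }\deg\mu=r.\end{cases}\tag{11}$$
Consider the term of (2) indexed by $\sigma$. If $\sigma$ omits the index $j$ of some $(i,j)\in\mu$, then the factor $1-u_{ij}$ survives. No denominator vanishes identically on $Y_\mu$, so the term restricts to zero.

The only remaining possibility is $\sigma=\sigma_\mu$. On $Y_\mu$, the representation $\sigma_\mu^\vee$ is the twist by $X^{\mathrm{val}}$ of the sum of the matched $\rho_i$. So all the $\gamma$-factors cancel, and $b(\sigma_\mu)$ remains. This proves (11).

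**Step 4: descending induction.** Suppose that $P$ vanishes on every $Y_\mu$ with $\deg\mu>r$. This holds vacuously for $r=m$.

Let $\deg\mu=r$. On $Y_\mu$, the polynomial $P$ vanishes along every nonconstant factor of $D_\mu$. For a pair meeting $\mu$, this is (10). For a pair not meeting $\mu$, it holds because $\mu\cup\{(i,j)\}$ is a matching of larger degree. Hence $s_\mu(h)$ is a regular function on $Y_\mu$.

Together, these functions form an $\mathfrak S$-invariant function on $\bigsqcup_{\deg\mu=r}Y_\mu$. The quotient by $\mathfrak S$ is a finite union of components of $(Z_r\otimes Z_{n-r}\otimes Z_{m-r})\otimes C[X^{\pm1}]$, one for each inertial type of $\sigma_\mu$. Its points record $\sigma_\mu$, the unmatched parts of $\varphi$ and $\varphi'$, and $X$.

By (F2) and division of characteristic polynomials, the ring of functions on this quotient is generated by $A\otimes C$ and $Z_r$. So (11) gives a combination $h_1$ of the $H_{r,b}$, with coefficients in $A\otimes C$, such that $s_\mu(h-h_1)=0$ whenever $\deg\mu\ge r$.

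The series $h-h_1$ still satisfies the conclusions of Steps 1 and 2. Replace $h$ by $h-h_1$ and decrease $r$. At $r=0$, the torus $Y_\emptyset$ is the whole space, so the process ends with $h=0$. ∎

## 7. Removing the power of ℓ

Theorem B follows from Proposition 6 and Proposition 8 below.

**Lemma 7.** *If $W\in\mathcal K_r(\mathbf V)$ takes values in $\mathfrak l\,eZ_n$, then $W\in\mathfrak l\,\mathcal K_r(\mathbf V)$.*

*Proof.* Suppose first that $v\in\mathbf V$ and $W_v\equiv0\pmod{\mathfrak l}$ on $P_n$. By (F4) for $\mathbf V/\mathfrak l\mathbf V$, the congruence holds on $G_n$. Now $v$ is itself a function in $\text{c-Ind}\,\psi$, and evaluation at $1$ factors through $\mathbf V^{(n)}$. So $v\equiv0\pmod{\mathfrak l}$ as a function, and $v\in\mathfrak l\mathbf V$. This proves the case $r=n-1$.

For $r=n$, write $W(g)=W_{v(\eta g)}(g)$ with $v\in C_c^\infty(F^n,\mathbf V)$. Applying the previous paragraph on the coset $P_ng$ gives $v(\eta g)\in\mathfrak l\mathbf V$ for every $g$. By local constancy, $v(0)\in\mathfrak l\mathbf V$ as well.

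For $r<n-1$, use descending induction. Write $W=\mathrm{res}\,W_1$, and let $K$ be an open pro-$p$ subgroup fixing $W_1$. The function $1_{\eta K}W_1\in\mathcal K_{r+1}$ is supported on $P_{r+1}K$. It takes values in $\mathfrak l\,eZ_n$, and it restricts to $W$. ∎

**Proposition 8.** *We have $I\cap\mathfrak lZ((X))=\mathfrak lI$.*

*Proof.* Put $\Gamma^\pm=\text{c-Ind}_{N_m}^{G_m}\psi^{\pm1}$, and identify $\mathbf V'$ with $e'\Gamma^-$.

**A Mellin transform.** The pairing $(\alpha,y)=\int_{N_m\backslash G_m}\alpha\,W_{e'y}$ on $\Gamma^+\times\Gamma^-$ is $G_m$-invariant. By Frobenius reciprocity, there is a $\psi$-equivariant map $\lambda:\Gamma^+\to e'Z_m$ such that
$$(\alpha,y)=\int_{N_m\backslash G_m}y(g)\,\lambda(g\alpha)\,dg.$$
Taking $\alpha$ of small support shows that $\lambda$ is surjective.

Let $z\mapsto z^\vee$ be the involution of $Z_m$ induced by $g\mapsto g^{-1}$, and put $e^*=e'^\vee$. Invariance gives $\lambda(z^\vee\alpha)=z\lambda(\alpha)$. So $\lambda$ factors through a semilinear surjection $(e^*\Gamma^+)^{(m)}\to e'Z_m$. Both modules are free of rank one, so this surjection is bijective.

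For $W\in\mathcal K_m(\mathbf V)$, put $W^j=1_{G_m^j}W\in eZ_n\otimes\Gamma^+$ and $M(W)=\sum_j\lambda(W^j)X^j$. Then
$$\langle W,W_{e'y}\rangle=\int_{N_m\backslash G_m} y(g)\,X^{\mathrm{val}\det g}\,M(gW)\,dg,$$
which is a finite sum. For $y$ of small support with $y(1)=1$, it is a unit times $M(W)$. Hence $I$ is the $\mathcal O[X^{\pm1}]$-span of the series $M(W)$.

**A projector.** Let $h=\sum_iX^iM(W_i)$, a finite sum over distinct integers $i$, and suppose $h\equiv0\pmod{\mathfrak l}$. Choose $\alpha_0\in e^*\Gamma^+$ with $\lambda(\alpha_0)=1$. Choose an open pro-$p$ subgroup $K$ fixing $\alpha_0$ and all the $W_i$.

By admissibility, the kernel of $\lambda$ on $(e^*\Gamma^+)^K$ is finitely generated over the centre. Its elements vanish in the Whittaker coinvariants. So, for a sufficiently large compact open $N'\subset N_m$, the whole kernel is killed by
$$T=\mathrm{vol}(N')^{-1}\int_{N'}\psi(u)^{-1}\,u\,e^*\,du.$$
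Therefore every $K$-fixed $\alpha\in\Gamma^+$ satisfies
$$T\alpha=\lambda(\alpha)^\vee\,T\alpha_0,\qquad\lambda(T\alpha)=\lambda(\alpha).\tag{12}$$

The idempotent $e^*$ is invariant under unramified twists. So on $K$-fixed vectors it acts by a Hecke operator supported on $G_m^0$, and the same is true of $T$. Consequently
$$TW_i\in\mathcal K_m(\mathbf V),\qquad (TW_i)^j=T(W_i^j),\qquad M(TW_i)=M(W_i).$$

**Conclusion.** The coefficient of $X^j$ in $h$ is $\lambda\big(\sum_iW_i^{j-i}\big)$. By (12), extended $eZ_n$-linearly,
$$\sum_i(TW_i)^{j-i}\equiv0\pmod{\mathfrak l}.$$
The summands have disjoint supports, so each is zero modulo $\mathfrak l$. By Lemma 7, $TW_i\in\mathfrak l\,\mathcal K_m(\mathbf V)$ for all $i$. Hence $h=\sum_iX^iM(TW_i)\in\mathfrak lI$. ∎

## 8. Specialising to $\overline{\mathbb F}_\ell$

Let $\mathcal Q$ be the quiver whose vertices are the irreducible $k$-representations $a$ of $W_F$, with one arrow $a\to\nu a$ from each vertex. Lift each inertial class $\mathfrak s$ of vertices to an inertial class over $C$, and let $f_{\mathfrak s}$ be its integer $f$. Reduction of coordinates identifies $\mathfrak s$ with $k^\times$ [KM2, §3].

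Let $\pi,\pi'$ be irreducible generic representations over $k$. Let $d,d'$ be the multiplicity vectors of the semisimple parameters [Vi] of $\pi$ and $\pi'^\vee$. Let $M,M'$ be general *complex* representations of $\mathcal Q$ with dimension vectors $d,d'$. Let $h_{\mathfrak s}$ be the dimension of the part of $\mathcal H=\mathrm{Hom}_{\mathcal Q}(M',M)$ supported on $\mathfrak s$.

**Proposition 9.** *At $X=1$, the factor $L(X,\pi,\pi')$ has a pole of the same order as $\prod_{\mathfrak s}(1-X^{f_{\mathfrak s}})^{-h_{\mathfrak s}}$.*

By unramified twisting, this determines the L-factor.

*Proof.* Lift all constituents within the chosen classes. Keep $\varphi$ fixed, and let the coordinates $\xi'_j$ of $\varphi'^\vee$ vary. Reduce (2) modulo $\ell$, using (3).

Let $a(j)$ be the vertex of the $j$-th constituent for $\pi'^\vee$, with coordinate $\bar\xi'_j$. Put $\xi'_j=\bar\xi'_j(1+y_j)$ and $z_{\mathfrak s}=1-X^{f_{\mathfrak s}}$. The term of (2) belonging to a set $T$ of indices $j$ becomes
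$$U_T\prod_{j\in T}(y_j+z_{\mathfrak s(j)})^{d_{\nu a(j)}-d_{a(j)}}\prod_{j\in T,\ j'\notin T}(y_{j'}-y_j)^{[a(j)=\nu a(j')]-[a(j)=a(j')]}.$$
Brackets denote $1$ or $0$ according as the condition holds or fails. The factor $U_T\in k[[y,X-1]]$ is $b(\sigma)$ times a unit. It is equivariant under the permutations that preserve $a(\cdot)$. We need the sum over $T$ at $y=0$.

Group the sets $T$ by their multiplicity vector $\mathbf r$. Let $\mathrm{Gr}$ be the product of the Grassmannians of quotients $Q_a=M'_a/K_a$ of dimension $r_a$. On it consider the bundles
$$E=\bigoplus_a\mathrm{Hom}(Q_a,M_a),\quad E_1=\bigoplus_a\mathrm{Hom}(K_a,Q_{\nu a}),\quad E_2=\bigoplus_a\mathrm{Hom}(Q_a,M_{\nu a}).$$
Let a torus scale the $\mathfrak s$-parts of $E$ and $E_2$, with independent weights $z_{\mathfrak s}$. For a monomial $c$ in the Chern classes of the $Q_a^\vee$ and $K_a^\vee$, put
$$J_{\mathbf r}(c)=\int_{\mathrm{Gr}}c\;\frac{\mathrm{eu}(E_1)\,\mathrm{eu}(E_2)}{\mathrm{eu}(E)}\in\mathbb Z[z^{\pm1}],$$
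where $\mathrm{eu}$ is the equivariant Euler class.

Expand $U_T=\sum_cU_c(X)\,c$ in elementary symmetric functions, reading the $y_j$ as the Chern roots of $Q^\vee$ for $j\in T$ and of $K^\vee$ otherwise. By the Bott residue formula [EG], the sets of type $\mathbf r$ contribute $\sum_cU_c(X)J_{\mathbf r}(c)$ at $y=0$.

Write $z^h=\prod z_{\mathfrak s}^{h_{\mathfrak s}}$. We claim:

* (a) $z^hJ_{\mathbf r}(c)\in\mathbb Z[z]$ for all $\mathbf r$ and $c$.
* (b) If $\mathbf r$ is the rank vector of a general element of $\mathcal H$, then $z^hJ_{\mathbf r}(1)=1$.

The locus in $\mathrm{Gr}$ where $K$ is a subrepresentation is the zero locus of a general section of the globally generated bundle $E_1$. It is therefore smooth, of class $\mathrm{eu}(E_1)$; compare [Sc]. Let $N,N'$ denote the arrows of $M,M'$. On the total space of $E$ over this locus, $g\mapsto Ng-gN'$ is an equivariant section of $E_2$. Its zero scheme
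$$\mathcal Y=\{(K,g):g\in\mathrm{Hom}_{\mathcal Q}(M'/K,M)\}$$
maps properly to the vector space $\mathcal H$.

Cap the localised Euler class on $\mathcal Y$ with $c$ and push it forward. The result is $P(z)[\mathcal H]$ for some $P\in\mathbb Z[z]$. Since $[0]=z^h[\mathcal H]$, localisation gives $P=z^hJ_{\mathbf r}(c)$. This proves (a).

In case (b), the map $\mathcal Y\to\mathcal H$ is bijective over the dense open set of maps of rank $\mathbf r$. There $g$ is injective on each $Q_a$, so $N\mapsto Ng$ is surjective onto the fibre of $E_2$. By generic smoothness, the section is transverse there for general $M$. Hence $P=1$ for $c=1$, which proves (b).

By (a) and Theorem A, the order of the pole is at most that of $z^{-h}$.

For equality, note that distinct vectors $\mathbf r$ give distinct $k$-points of the Bernstein centres. So we can choose $b$ such that $U_T$ is a unit for the vector in (b), and vanishes to high order in $y$ for all other vectors. Those other vectors then contribute zero. For the vector in (b), $z^hJ_{\mathbf r}(c)$ is homogeneous of degree $\deg c$. Therefore $z^hH_{r,b}$ specialises to a unit of $k[[X-1]]$. ∎

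Finally, every connected component of $\mathcal Q$ is an oriented cycle. On a cycle, a general representation of dimension vector $d$ is a direct sum of two parts. One has invertible arrows and dimension $\min d$ at each vertex. The other is a general representation of dimension vector $d-\min d$.

The invertible parts of $M$ and $M'$ have no common monodromy eigenvalue, and the other parts are nilpotent. So the invertible parts contribute nothing to $\mathcal H$. Removing them is exactly the passage to banal parts. Proposition 9 therefore gives $L(X,\pi,\pi')=L(X,\pi_b,\pi'_b)$, together with the value of this factor.

## References

* [BH] C. Bushnell, G. Henniart, *Generalized Whittaker models and the Bernstein center*, Amer. J. Math. 125 (2003).
* [CPS] J. Cogdell, I. Piatetski-Shapiro, *Derivatives and L-functions for $GL_n$*, in *Representation Theory, Number Theory, and Invariant Theory*, Birkhäuser, 2017.
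* [Di] D. Disegni, *Local Langlands correspondence, local factors, and zeta integrals in analytic families*, arXiv:1807.10488.
* [Do] S. Donkin, *Invariants of several matrices*, Invent. Math. 110 (1992).
* [Dr] J. Droschl, *The generic extension map and modular standard modules*, arXiv:2503.08475.
* [EG] D. Edidin, W. Graham, *Localization in equivariant intersection theory and the Bott residue formula*, Amer. J. Math. 120 (1998).
* [FHHSY] B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida, *A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials*, J. Math. Phys. 50 (2009).
* [FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, Astérisque 466 (2026).
* [Gr] A. Groutides, *Integrality of $GL_2\times GL_2$ Rankin–Selberg integrals for ramified representations*, arXiv:2501.16972; *Explicit denominator bounds for primitive Beilinson–Flach Euler systems*, arXiv:2612.05691.
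* [He] D. Helm, *The Bernstein center of the category of smooth $W(k)[GL_n(F)]$-modules*, arXiv:1201.1874; *Whittaker models and the integral Bernstein center for $GL_n$*, arXiv:1210.1789.
* [HM] D. Helm, G. Moss, *Converse theorems and the local Langlands correspondence in families*, arXiv:1610.03277.
* [JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983).
* [KM1] R. Kurinczuk, N. Matringe, *Rankin–Selberg local factors modulo $\ell$*, Selecta Math. 23 (2017), arXiv:1408.5252.
* [KM2] R. Kurinczuk, N. Matringe, *The $\ell$-modular local Langlands correspondence and local factors*, arXiv:1805.05888.
* [KM3] R. Kurinczuk, N. Matringe, *Test vectors for local cuspidal Rankin–Selberg integrals of GL(n), and reduction modulo $\ell$*, arXiv:1501.07587.
* [MM] N. Matringe, G. Moss, *The Kirillov model in families*, arXiv:2005.13484.
* [Mo] G. Moss, *Gamma factors of pairs and a local converse theorem in families*, arXiv:1412.3500.
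* [Sc] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).
* [Vi] M.-F. Vignéras, *Correspondance de Langlands semi-simple pour $GL(n,F)$ modulo $\ell\ne p$*, Invent. Math. 144 (2001).
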